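\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,indentfirst}

\newcommand{\ve}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\MP}{\mathscr{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\Qph}{\mathbb{Q}_{\rm ph}}
\newcommand{\tU}{\widetilde U}

\newtheorem{theorem}{Theorem}[section]
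\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title{A short proof of the biaxial limit of two-tensor hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Xu proved that solutions of a molecular-theory-based two-tensor hydrodynamics follow the Hilbert expansion about any smooth solution of the biaxial frame hydrodynamics. We give a short proof of their theorem, with a stronger bound on the remainder. We multiply the tensor equation by the inverse mobility and write it in the frame of the limit solution. The singular part of the linearized system then becomes a constant nonnegative matrix. One linear estimate, independent of that matrix, yields the terms of the expansion, the existence and uniqueness of the solution, and the bound on the remainder.
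\end{abstract}

\tableofcontents

\section{Introduction}

A nematic flow can be modelled by an orientational density, by a few tensors averaged over that density, or by the local axes of the phase alone. A large bulk energy confines the tensors to its set of minimizers, so a tensor model should reduce to a model for the axes. In the uniaxial phase the reduced model is the Ericksen--Leslie system. This limit has been justified by Hilbert expansion \cite{WZZ,LWZ,LW} and by uniform estimates and compactness \cite{XinZ,FHM}.

In the biaxial phase the axes form an orthonormal frame. Starting from the model of \cite{XZ}, Li and Xu formally derived a frame hydrodynamics from a two-tensor hydrodynamics \cite{LX1}, and then proved the limit \cite[Theorem 1.2]{LX2}. We know of no other proof. Theirs has three parts, each with its own energy estimates: local well-posedness of the tensor system, construction of the expansion, and three weighted estimates for the remainder, closed by a continuation argument. Two features cause much of the work. The singular term is multiplied by a mobility that does not commute with the projection onto the kernel of the bulk Hessian. Also, the Hessian depends on space and time, so its derivatives produce new singular terms.

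The purpose of this paper is to show that a change of variables removes both features. We first use the tensor equation to eliminate the chemical potential from the stress. The singular term then occurs only once, with no mobility in front of it. We next rotate the tensors into the frame of the limit solution, where the Hessian is constant. The linearized system now obeys an ordinary parabolic estimate, uniformly in the small parameter and at every Sobolev level. On the kernel of the Hessian, this estimate constructs the expansion. On the full space, it gives the solution on the whole time interval by one contraction. No nonlinear local theory, continuation argument or weighted higher-order energy is needed.

Several ingredients have earlier sources. We keep from \cite{LX2} the ansatz, the splitting along the kernel (see also \cite{WZZ,LWZ}), and the cancellation \eqref{cancel}. The inverse mobility is also used there, in the equations of the expansion and in the lowest-order energy. Feng, Hong and Mei \cite{FHM} rotate the tensor to obtain uniform estimates for the corotational Beris--Edwards system. Their rotation depends on the unknown, whereas ours is fixed by the limit solution. The usefulness of a singular operator with constant coefficients is familiar from Klainerman and Majda \cite{KM}. Correcting a truncated Hilbert expansion by a linear estimate and iteration goes back at least to Caflisch \cite{Ca}.

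We now fix the notation, recall the two models and state the theorem.

\subsection{Preliminaries}

Let $\bQ$ be the Euclidean space of pairs $\QQ=(Q_1,Q_2)$ of symmetric traceless $3\times3$ matrices. A frame $\Fp=(\nn_1,\nn_2,\nn_3)\in SO(3)$ acts on $\bQ$ by the orthogonal map
\[
\Theta(\Fp)\QQ=(\Fp Q_1\Fp^T,\ \Fp Q_2\Fp^T).
\]
Repeated indices are summed. We write $(\nabla\vv)_{ij}=\partial_jv_i$, $(\nabla\cdot\sigma)_i=\partial_j\sigma_{ij}$ and $\dot f=\partial_tf+\vv\cdot\nabla f$. All function spaces are over $\bR^3$. The $L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. The Leray projection is $\bP$, and $H^s_\sigma$ is the divergence-free subspace of $H^s$. For spaces on $[0,T]$ we use the abbreviations $CH^s$, $L^2H^s$, and so on.

\subsection{Two-tensor hydrodynamics}

Let $(\mm_1,\mm_2,\mm_3)$ be the frame of a molecule, $\mm_i\mm_j$ the symmetrized tensor product, and $\langle\cdot\rangle$ the orientational average. The order parameters are $Q_i=\langle\mm_i^2-I/3\rangle$, $i=1,2$. The free energy density is $\ve^{-1}F_b+F_e$, where
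\begin{align*}
F_b&=F_{\rm entropy}(\QQ)+\tfrac12\big(c_{02}|Q_1|^2+c_{03}|Q_2|^2+2c_{04}Q_1\cdot Q_2\big),\\
F_e&=\tfrac12\sum_{a,b=1}^2\big((D_1)_{ab}\nabla Q_a\cdot\nabla Q_b+(D_2)_{ab}(\nabla\cdot Q_a)\cdot(\nabla\cdot Q_b)\big).
\end{align*}
The constant symmetric matrices $D_1,D_2$ are positive definite.\footnote{This is the positive definiteness assumed in \cite{LX2}. The inequality $c_{2,10}^2<c_{28}c_{29}$ for $D_2$ is printed there with its indices permuted.} Thus $F_e=\frac12G_0^{ij}\partial_j\QQ\cdot\partial_i\QQ$ for constant linear maps $G_0^{ij}=(G_0^{ji})^T$ on $\bQ$, with $G_0^{ij}\zeta_j\cdot\zeta_i\ge c|\zeta|^2$ for all $\zeta\in\bQ^3$ and some $c>0$. The chemical potential is
\[
\mu=\ve^{-1}\CJ(\QQ)+\CG\QQ,\qquad \CJ=\partial_\QQ F_b,\qquad \CG=-G_0^{ij}\partial_i\partial_j .
\]
With viscosity $\eta>0$, the system is
\begin{align}
\dot\QQ&=-\CM\mu+\CV\nabla\vv,\label{Qeq}\\
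\dot\vv&=-\nabla p+\eta\Delta\vv+\nabla\cdot(\CP\nabla\vv+\CV^T\mu)+\mu\cdot\nabla\QQ,\qquad\nabla\cdot\vv=0.\label{veq}
\end{align}

To define the coefficients, put $\CR_i=\langle(\mm_i^2-I/3)^{\otimes2}\rangle$ for $i=1,2$. Let $\CR_3,\CR_4,\CR_5$ be $4\langle(\mm_i\mm_j)^{\otimes2}\rangle$ for $ij=12,13,23$ respectively. Then
\begin{gather*}
\CM=\begin{pmatrix}\Gamma_2\CR_4+\Gamma_3\CR_3&-\Gamma_3\CR_3\\-\Gamma_3\CR_3&\Gamma_1\CR_5+\Gamma_3\CR_3\end{pmatrix},\\
\CV\kappa=2\begin{pmatrix}\langle(\mm_1\cdot\kappa\mm_3)\mm_1\mm_3+\omega\,\mm_1\mm_2\rangle\\ \langle(\mm_2\cdot\kappa\mm_3)\mm_2\mm_3-\omega\,\mm_1\mm_2\rangle\end{pmatrix},
\qquad\omega=e_1\mm_1\cdot\kappa\mm_2-e_2\mm_2\cdot\kappa\mm_1,
\end{gather*}
where $\Gamma_i,e_i$ are positive constants. The tensor $\CP$ is a positive linear combination of $\CR_1,\CR_2,\CR_3$. A closure approximation makes these averages functions of $\QQ$ on the physical range $\Qph\subset\bQ$. The two choices of entropy and closure in \cite{LX2} are recalled in Section \ref{sec:closure}.

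\subsection{Biaxial frame hydrodynamics}

Let $\QQ^*\in\Qph$ be a biaxial minimizer of $F_b$, with diagonal components. Let $\CH=\CJ'(\QQ^*)\ge0$ be the Hessian there. The following is the standing nondegeneracy assumption of \cite{LX2}.

\begin{assumption}\label{ass}
$\ker\CH$ is the tangent space at $\QQ^*$ of the three-dimensional orbit $\{\Theta(\Fp)\QQ^*:\Fp\in SO(3)\}$.
\end{assumption}

A frame field $\Fp(\mathbf x,t)$ determines a field of minimizers $\QQ^{(0)}=\Theta(\Fp)\QQ^*$, with components $s_i(\nn_1^2-I/3)+b_i(\nn_2^2-\nn_3^2)$. Let $\CH_{\QQ^{(0)}}$ be the Hessian at $\QQ^{(0)}$. Let $\MP^{\rm in}$ and $\MP^{\rm out}$ be the orthogonal projections onto its kernel and its range. With $\CM,\CV,\CP$ evaluated at $\QQ^{(0)}$, the frame hydrodynamics for $(\Fp,\vv)$ is
\begin{equation}\label{frame}
\begin{gathered}
\MP^{\rm in}\big(\CG\QQ^{(0)}-\mu^{(0)}\big)=0,\qquad\mu^{(0)}:=\CM^{-1}\big(\CV\nabla\vv-\dot\QQ^{(0)}\big),\qquad\nabla\cdot\vv=0,\\
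\dot\vv=-\nabla p+\eta\Delta\vv+\nabla\cdot\big(\CP\nabla\vv+\CV^T\mu^{(0)}\big)+\CG\QQ^{(0)}\cdot\nabla\QQ^{(0)}.
\end{gathered}
\end{equation}
Expanding \eqref{frame} in the basis generated by $\nn_1,\nn_2,\nn_3$ gives three scalar equations for the frame and an explicit stress. This algebraic computation is carried out in \cite[Section 4]{LX1}, and it defines the coefficients of the frame system displayed in \cite[Section 1.3]{LX2}. We use only the form \eqref{frame}.

\subsection{Main result}

Put $\CH^\ve=\CH_{\QQ^{(0)}}+\ve\CG$. The energy of \cite{LX2} is
\begin{align*}
2\mathfrak E(\QQ,\vv)={}&\|\vv\|^2+(\CM^{-1}_{\QQ^{(0)}}\QQ,\QQ)+\ve^{-1}(\CH^\ve\QQ,\QQ)\\
&+\ve^2\|\nabla\vv\|^2+\ve(\CH^\ve\partial_i\QQ,\partial_i\QQ)+\ve^4\|\Delta\vv\|^2+\ve^3(\CH^\ve\Delta\QQ,\Delta\QQ).
\end{align*}

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold. Let $(\Fp,\vv^{(0)})$ solve \eqref{frame} on $[0,T]$, with $(\nabla\Fp,\vv^{(0)})\in CH^\ell$ for an integer $\ell\ge20$. Let $\QQ^{(1)},\QQ^{(2)},\QQ^{(3)},\vv^{(1)},\vv^{(2)}$ be any choice of the terms of the Hilbert expansion given by Proposition \ref{profiles}. Write
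\[
\QQ^\ve=\sum_{k=0}^3\ve^k\QQ^{(k)}+\ve^3\QQ_R,\qquad\vv^\ve=\sum_{k=0}^2\ve^k\vv^{(k)}+\ve^3\vv_R,
\]
and prescribe initial data such that $\nabla\cdot\vv_R(0)=0$ and
\begin{equation}\label{data}
\|\vv_R(0)\|_{H^2}+\|\QQ_R(0)\|_{H^3}+\ve^{-1}\|\MP^{\rm out}\QQ_R(0)\|\le E_0.
\end{equation}
There are $\ve_0,E_1>0$, independent of $\ve$, such that for $0<\ve<\ve_0$ the system \eqref{Qeq}--\eqref{veq} has a unique solution on $[0,T]$ with $\QQ^\ve\in\Qph$, $\QQ^\ve-\QQ^{(0)}\in CH^3$ and $\vv^\ve\in CH^2$. It satisfies $\vv^\ve\in L^2H^3$ and, for all $t\in[0,T]$,
\begin{gather}
\mathfrak E(\QQ_R,\vv_R)\le E_1,\label{bound1}\\
\|\QQ_R\|_{H^2}+\|\vv_R\|_{H^1}+\ve^{1/6}\big(\|\QQ_R\|_{H^3}+\|\vv_R\|_{H^2}\big)\le E_1.\label{bound2}
\end{gather}
\end{theorem}

The statement up to \eqref{bound1} is \cite[Theorem 1.2]{LX2}. The bound \eqref{bound2} is additional: at these two Sobolev levels, \eqref{bound1} gives only $O(\ve^{-1})$ and $O(\ve^{-2})$.

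Section \ref{sec:frame} makes the change of variables, Section \ref{sec:linear} proves the linear estimate, and Section \ref{sec:limit} proves the theorem. No result of \cite{LX2} is used.

\section{Entropy, closure and the moving frame}\label{sec:frame}

\subsection{The two closures}\label{sec:closure}

For $\mathbf B\in\bQ$ let $\psi(\mathbf B)=\ln\int_{SO(3)}\exp(B_1\cdot\mm_1^2+B_2\cdot\mm_2^2)$. The density proportional to this exponential has order parameter $\nabla\psi(\mathbf B)$, and $\Qph=\nabla\psi(\bQ)$. In the first model, $F_{\rm entropy}$ is the Legendre transform of $\psi$, and all averages are taken with this density.

The second model uses the quasi-entropy \cite{Xu}. Here $F_{\rm entropy}$ is a positive multiple of $-\sum_{i=1}^3\ln\det(Q_i+I/3)$, with $Q_3=-Q_1-Q_2$. Let $\mathsf C$ be the block-diagonal matrix formed by the second moments of the independent components of
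\[
(1,\ \mm_1^2-I/3,\ \mm_2^2-\mm_3^2),\quad(\mm_1,\mm_2\mm_3),\quad(\mm_2,\mm_1\mm_3),\quad(\mm_3,\mm_1\mm_2).
\]
The quantities $\mathsf C,\CR_i,\CV$ are affine functions of $\QQ$ and of a list $\TT$ of third- and fourth-order traceless tensors, and the set $\{(\QQ,\TT):\mathsf C>0\}$ is bounded \cite{Xu,LX1}. The closure chooses $\TT$ to minimize $-\ln\det\mathsf C$ for the given $\QQ$.

\begin{lemma}\label{closure}
In both models, $\Qph$ is open and rotation invariant, $F_b,\CM,\CV,\CP$ are smooth on it, and $F_b$ is rotation invariant. Moreover $\CM$ is symmetric positive definite, and $\CP\kappa\cdot\kappa\ge0$ for all $\kappa\in\bR^{3\times3}$.
\end{lemma}

\begin{proof}
For $\mathbf B\ne0$ the function $B_1\cdot\mm_1^2+B_2\cdot\mm_2^2$ is not constant, as one sees by rotating about $\mm_1$ or $\mm_2$. Hence the covariance matrix $\nabla^2\psi$ is positive definite, and $\nabla\psi$ is a diffeomorphism onto an open set. This gives smoothness in the first model. The invariance statements follow from the invariance of $\psi$ and of the determinant.

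In the second model, for $\QQ\in\Qph$, the above density shows that $Q_i+I/3>0$ and that $\{\TT:\mathsf C>0\}$ is not empty. This convex set is bounded, so the affine map $\TT\mapsto\mathsf C$ is injective. Therefore $-\ln\det\mathsf C$ has positive definite Hessian in $\TT$. It tends to infinity at the boundary, so it has a unique minimizer, which is smooth in $\QQ$ by the implicit function theorem.

In both models $\mathsf C>0$. The quadratic form of each $\CR_i$ sees only the symmetric traceless part of its argument, and on that part it is a restriction of the form of $\mathsf C$. For $\CR_2$, use $2(\mm_2^2-I/3)=(\mm_2^2-\mm_3^2)-(\mm_1^2-I/3)$. The claims on $\CP$ and $\CM$ follow, since
\[
\CM\mu\cdot\mu=\Gamma_2\CR_4\mu_1\cdot\mu_1+\Gamma_1\CR_5\mu_2\cdot\mu_2+\Gamma_3\CR_3(\mu_1-\mu_2)\cdot(\mu_1-\mu_2).\qedhere
\]
\end{proof}

\subsection{The bulk energy near the minimizer}

Expand
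\[
h(q):=\CJ(\QQ^*+q)=\CH q+h_2(q,q)+h_3(q,q,q)+O(|q|^4),
\]
with $h_2,h_3$ symmetric and multilinear. Let $\Pi$ be the orthogonal projection onto $\ker\CH$, and put $q^\perp=q-\Pi q$. Then
\begin{equation}\label{cancel}
\Pi h_2(\xi,\xi')=0\qquad\text{for }\xi,\xi'\in\ker\CH.
\end{equation}
Indeed, by Assumption \ref{ass} there is a curve $\gamma$ with $\gamma(0)=0$, $\gamma'(0)=\xi$ and $h(\gamma)\equiv0$. Differentiating twice gives $\CH\gamma''(0)+2h_2(\xi,\xi)=0$. Now apply $\Pi$ and polarize.

\subsection{The system in the moving frame}

From now on $\Fp$ is the frame of the limit solution and $\Theta=\Theta(\Fp(\mathbf x,t))$. We use the unknown $U=(q,\vv)$, with $\nabla\cdot\vv=0$, and the notation
\[
\QQ=\Theta(\QQ^*+q),\qquad Y(U)=(q,\nabla q,\vv),\qquad Z(U)=(\partial_tq,\nabla\vv).
\]
Rotation invariance gives
\begin{equation}\label{rot}
\CJ(\QQ)=\Theta h(q),\qquad\CH_{\QQ^{(0)}}=\Theta\CH\Theta^T,\qquad\MP^{\rm in}=\Theta\Pi\Theta^T.
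\end{equation}
We identify a $\bQ$-valued function $f$ with the pair $(f,0)$, and we set $\Pi(f,g)=(\Pi f,g)$.

\begin{lemma}\label{reform}
The system \eqref{Qeq}--\eqref{veq} is equivalent to
\begin{equation}\label{system}
\Phi_\ve(U):=\Phi(U)+\ve^{-1}h(q)=0,
\end{equation}
where $\Phi$ does not depend on $\ve$ and has the form
\begin{equation}\label{Phi}
\begin{gathered}
\Phi(U)=\big(-\partial_i(G^{ij}\partial_jq)+\sigma_1,\ \ \partial_t\vv-\bP\nabla\cdot\sigma_2\big),\\
(\sigma_1,\sigma_2)=D(\Fp,q)Z(U)+b,\qquad G^{ij}=\Theta^TG_0^{ij}\Theta .
\end{gathered}
\end{equation}
The matrix $D$ is smooth, and $Dz\cdot z\ge c|z|^2$ uniformly for $\QQ^*+q$ in a compact subset of $\Qph$. The term $b$ is a polynomial in $(\nabla\Fp,\nabla^2\Fp,\partial_t\Fp,\nabla q,\vv)$ without constant term, whose coefficients are smooth in $(\Fp,q)$. The frame system \eqref{frame} is the equation $\Pi\Phi(U_0)=0$ for $U_0=(0,\vv^{(0)})$.
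\end{lemma}

\begin{proof}
Let $\rho_1,\rho_2$ be the left side minus the right side of the evolution equations in \eqref{Qeq}, \eqref{veq}. Define
\begin{equation}\label{rows}
\Phi_\ve(U)=\Big(\Theta^T\CM^{-1}\rho_1,\ \ \bP\big[\rho_2+\nabla\cdot(\CV^T\CM^{-1}\rho_1)\big]\Big).
\end{equation}
This vanishes exactly when $\rho_1=0$ and $\bP\rho_2=0$. By \eqref{rot}, the first component is
\[
\Theta^T\big(\CM^{-1}(\dot\QQ-\CV\nabla\vv)+\CG\QQ\big)+\ve^{-1}h(q).
\]
In the second component the terms $\CV^T\mu$ cancel. We also have
\[
\mu\cdot\partial_i\QQ=\partial_i(\ve^{-1}F_b+F_e)-\partial_j\Sigma_{ij},\qquad\Sigma_{ij}=\partial_i\QQ\cdot G_0^{jk}\partial_k\QQ,
\]
and $\bP$ removes the gradient. So the second component is $\partial_t\vv-\bP\nabla\cdot\sigma_2$, with
\[
\sigma_2=(\eta+\CP)\nabla\vv-\CV^T\CM^{-1}(\dot\QQ-\CV\nabla\vv)-\vv\otimes\vv-\Sigma .
\]
Substituting $\QQ=\Theta(\QQ^*+q)$ gives \eqref{Phi}, with $b$ as described and
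\[
D(y,\kappa)=\Big(\Theta^T\CM^{-1}(\Theta y-\CV\kappa),\ \ (\eta+\CP)\kappa-\CV^T\CM^{-1}(\Theta y-\CV\kappa)\Big).
\]
By Lemma \ref{closure}, the quadratic form
\[
D(y,\kappa)\cdot(y,\kappa)=|\CM^{-1/2}(\Theta y-\CV\kappa)|^2+\eta|\kappa|^2+\CP\kappa\cdot\kappa
\]
is positive definite. Setting $q=0$ in these formulas gives the last assertion.
\end{proof}

\section{Uniform well-posedness of a linear system}\label{sec:linear}

Let $\bE$ be a subspace of $\bQ$. For pairs $W=(r,w)$ define
\begin{gather*}
\bV^s=H^{s+1}(\bR^3;\bE)\times H^s_\sigma,\qquad\bF^s=L^2(0,T;\bV^{s-1}),\\
\bX^s=C([0,T];\bV^s)\cap L^2(0,T;\bV^{s+1})\cap H^1(0,T;\bV^{s-1}).
\end{gather*}
The norm of $\bX^s$ is the sum of the three norms. It controls $Y(W)$ in $CH^s$ and $Z(W)$ in $L^2H^s$. Consider the operator
\begin{equation}\label{L}
\begin{gathered}
\LL W=\big(-\partial_i(G^{ij}\partial_jr)+Ar+\sigma_1,\ \ \partial_tw-\bP\nabla\cdot\sigma_2\big),\\
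(\sigma_1,\sigma_2)=DZ(W)+BY(W).
\end{gathered}
\end{equation}
Here $D,B,G^{ij}$ are matrices depending on $(\mathbf x,t)$, and $A$ is a \emph{constant} symmetric nonnegative matrix on $\bE$.

\begin{proposition}\label{linear}
Let $s\ge0$ be an integer and $\Lambda\ge1$. Suppose that the norms of $D,B,G,\nabla G$ in $L^\infty W^{s,\infty}$ and of $\partial_tG$ in $L^\infty$ are at most $\Lambda$, and that
\[
Dz\cdot z\ge\Lambda^{-1}|z|^2,\qquad G^{ij}\zeta_j\cdot\zeta_i\ge\Lambda^{-1}|\zeta|^2,\qquad(G^{ij})^T=G^{ji}.
\]
Then $W\mapsto(\LL W,W(0))$ is an isomorphism from $\bX^s$ onto $\bF^s\times\bV^s$, and
\begin{equation}\label{est}
\|W\|_{\bX^s}+\|A^{1/2}r\|_{CH^s}\le C\big(\|\LL W\|_{\bF^s}+\|W(0)\|_{\bV^s}+\|A^{1/2}r(0)\|_{H^s}\big).
\end{equation}
The constant depends only on $s$, $\Lambda$ and an upper bound for $T$. In particular, it does not depend on $A$.
\end{proposition}

\begin{proof}
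\emph{Step 1. The case $s=0$.} By mollification we may assume that $W$ is smooth in $\mathbf x$. Write $\LL W=(f,g)$, $Y=Y(W)$, $Z=Z(W)$ and
\[
\mathcal E=\|r\|^2+(G^{ij}\partial_jr,\partial_ir)+(Ar,r)+\|w\|^2 .
\]
Pairing $\LL W$ with $(\partial_tr,w)$ gives
\[
\tfrac12\mathcal E'+(DZ,Z)=(f+r,\partial_tr)+(g,w)-(BY,Z)+\tfrac12(\partial_tG^{ij}\partial_jr,\partial_ir).
\]
We have $\|Y\|^2\le C\mathcal E$ and $\|w\|_{H^1}\le\|Y\|+\|Z\|$. Young's inequality therefore yields
\[
\mathcal E'+\Lambda^{-1}\|Z\|^2\le C\big(\mathcal E+\|f\|^2+\|g\|_{H^{-1}}^2\big).
\]
By Gronwall's inequality, the right side of \eqref{est} controls $Y$ and $A^{1/2}r$ in $CL^2$, and $Z$ in $L^2L^2$. The second equation then controls $\partial_tw$ in $L^2H^{-1}$. Finally, pair the first equation with $-\Delta r$:
\[
\big(\partial_k(G^{ij}\partial_jr),\partial_i\partial_kr\big)+(A\partial_kr,\partial_kr)=(\sigma_1-f,\Delta r).
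\]
The term with $A$ is nonnegative, so $\|\nabla^2r\|\le C(\|Y\|+\|Z\|+\|f\|)$. This proves \eqref{est} for $s=0$.

\emph{Step 2. The case $s\ge1$.} Let $\partial^\alpha$ be a spatial derivative with $|\alpha|\le s$. Since $A$ is constant, it does not occur in the commutator $[\partial^\alpha,\LL]$. The Leibniz rule gives
\[
\|[\partial^\alpha,\LL]W\|_{\bF^0}\le C\big(\|r\|_{L^2H^{s+1}}+\|(Y,Z)\|_{L^2H^{s-1}}\big)\le C\|W\|_{\bX^{s-1}}.
\]
Apply Step 1 to each $\partial^\alpha W$. Then \eqref{est} follows by induction on $s$.

\emph{Step 3. Existence.} Fix $A$, and join $(D,B,G^{ij},A)$ to $(I,0,\delta^{ij}I,0)$ by a line segment. The hypotheses hold uniformly on the segment. So \eqref{est} bounds the corresponding operators $\bX^s\to\bF^s\times\bV^s$ uniformly from below. At the second endpoint $\LL=\partial_t-\Delta$, and the operator is onto by the solvability of the heat equation. The method of continuity \cite[Theorem 5.2]{GT} says that, under such a uniform lower bound, one end of a segment of bounded operators is onto if the other is. This completes the proof.
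\end{proof}

By Lemma \ref{reform}, the linearization of $\Phi$ at $\bar U=(\bar q,\bar\vv)$ has the form \eqref{L}, with $A=0$, $D=D(\Fp,\bar q)$ and
\begin{equation}\label{B}
BY(W)=\big(\partial_qD(\Fp,\bar q)\,r\big)Z(\bar U)+(\partial_Yb)\,Y(W).
\end{equation}

\section{Rigorous biaxial limit}\label{sec:limit}

\subsection{The Hilbert expansion}

Put $q_k=\Theta^T\QQ^{(k)}$ for $k=1,2,3$, and
\[
U_1=(q_1,\vv^{(1)}),\quad U_2=(q_2,\vv^{(2)}),\quad U_3=(q_3,0),\quad\tU=(\tilde q,\tilde\vv)=\sum_{k=0}^3\ve^kU_k .
\]
Let $\Phi'$ and $\Phi''$ be the derivatives of $\Phi$ at $U_0$. The coefficients of $1,\ve,\ve^2$ in $\Phi_\ve(\tU)$ vanish when
\begin{align}
\Phi(U_0)+\CH q_1&=0,\label{H0}\\
\Phi'U_1+h_2(q_1,q_1)+\CH q_2&=0,\label{H1}\\
\Phi'U_2+2h_2(q_1,q_2)+S+\CH q_3&=0,\label{H2}
\end{align}
where $S=\frac12\Phi''(U_1,U_1)+h_3(q_1,q_1,q_1)$. The passage from $(\rho_1,\bP\rho_2)$ to \eqref{rows} is triangular and invertible, with coefficients smooth in $\ve$. Hence \eqref{H0}--\eqref{H2} are equivalent to the equations of orders $1,\ve,\ve^2$ obtained directly from \eqref{Qeq}--\eqref{veq}, which are those of \cite[Section 4.1]{LX2}.

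\subsection{Existence of the Hilbert expansion}

Give $\partial_t^n\partial^\alpha$ the weight $2n+|\alpha|$. Let $\bK^m$ be the space of functions whose derivatives of weight at most $m$ lie in $CL^2$. Let $\bK^m_a$ be the same space with the restriction $n\le a$, so that $\bK^m_0=CH^m$. Products and smooth functions preserve these spaces, by Lemma \ref{product}.

We first record that
\begin{equation}\label{background}
\nabla\Fp,\ \vv^{(0)}\in\bK^\ell,\qquad\partial_t\Fp\in\bK^{\ell-1}.
\end{equation}
The map $\MP^{\rm in}\CM^{-1}$ is invertible on the range of $\MP^{\rm in}$, and $\Fp\mapsto\QQ^{(0)}$ is an immersion. So \eqref{frame} expresses $\partial_t\Fp$ as a smooth function of $(\Fp,\nabla\Fp,\nabla^2\Fp,\vv^{(0)},\nabla\vv^{(0)})$ that vanishes when the last four arguments do. Suppose that \eqref{background} is known for derivatives of $\Fp,\vv^{(0)}$ of order at most $a$ in time; for $a=0$ this is the hypothesis. Then the equations give first $\partial_t\Fp\in\bK_a^{\ell-1}$ and next $\partial_t\vv^{(0)}\in\bK_a^{\ell-2}$. This is the statement for $a+1$, and \eqref{background} follows by induction.

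\begin{proposition}\label{profiles}
Let $\ell_k=\ell-4k$. For $k=1,2$, prescribe any initial values $\Pi q_k(0)\in H^{\ell_k+1}$ and $\vv^{(k)}(0)\in H_\sigma^{\ell_k}$. Then \eqref{H0}--\eqref{H2} has exactly one solution with these values, with $(q_k,\vv^{(k)})\in C(H^{\ell_k+1}\times H^{\ell_k}_\sigma)$ for $k=1,2$, and with $\Pi q_3=0$. It satisfies
\[
q_k\in\bK^{\ell_k+1},\quad\vv^{(k)}\in\bK^{\ell_k}\quad(k=1,2),\qquad q_3\in\bK^{\ell-9}.
\]
\end{proposition}

In particular, this gives the regularity stated in \cite[Proposition 4.1]{LX2}.

\begin{proof}
Since $\Pi\Phi(U_0)=0$ and $\CH$ is invertible on $(\ker\CH)^\perp$, equation \eqref{H0} just determines $q_1^\perp$. By \eqref{background}, $q_1^\perp\in\bK^{\ell-1}=\bK^{\ell_1+3}$.

For $W=(r,w)$ with $r\in\bE:=\ker\CH$, define
\[
\LL_0W=\Pi\big[\Phi'W+2h_2(q_1^\perp,r)\big].
\]
Because $\Pi$ is constant, $\LL_0$ has the form \eqref{L} with $A=0$. Its matrices $D$ and $G$ are compressions of those in \eqref{Phi}, so they remain coercive. Its coefficients are smooth functions of $\Fp$ and of fields in $\bK^{\ell-1}$. Thus Proposition \ref{linear} applies for $s\le\ell-3$.

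Put $W_k=(\Pi q_k,\vv^{(k)})$. By \eqref{cancel}, applying $\Pi$ to \eqref{H1} and \eqref{H2} gives
\begin{align*}
\LL_0W_1&=-\Pi\big[\Phi'q_1^\perp+h_2(q_1^\perp,q_1^\perp)\big],\\
\LL_0W_2&=-\Pi\big[\Phi'q_2^\perp+2h_2(q_1,q_2^\perp)+S\big].
\end{align*}
The remaining parts of \eqref{H1} and \eqref{H2} just determine $q_2^\perp$ and $q_3^\perp$.

Take $k=1$ and then $k=2$. Suppose that $q_k^\perp\in\bK^{\ell_k+3}$ and, if $k=2$, that $U_1$ has the stated regularity. The right side of the equation for $W_k$ is then a known element of $\bK^{\ell_k+1}\times\bK^{\ell_k}$. Proposition \ref{linear} gives a solution $W_k\in\bX^{\ell_k}$. The upper left block of $D$ is positive definite, so the equation can be solved for $\partial_tW_k$. The induction used for \eqref{background} now gives $W_k\in\bK^{\ell_k+1}\times\bK^{\ell_k}$. Then \eqref{H1} or \eqref{H2} gives $q_{k+1}^\perp\in\bK^{\ell_k-1}=\bK^{\ell_{k+1}+3}$, as required.

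For any solution in the stated class, the equation for $W_k$ puts $W_k$ in $\bX^0$. So each step of this construction is forced, which proves uniqueness.
\end{proof}

\subsection{System for the remainder and uniform estimates}

Now take $\bE=\bQ$. Constants may depend on the model, $T$, $E_0$, $\Fp$ and the $U_k$, but not on $\ve$. By \eqref{background} and Proposition \ref{profiles}, each $U_k$ lies in $\bX^2$, and $Y(U_k)$, $Z(U_k)$ and the first two derivatives of $\Fp$ appearing in $b$ lie in $L^\infty W^{2,\infty}$.

Choose $\delta>0$ so small that $\QQ^*+q$ stays in a fixed closed ball in $\Qph$ when $\|U-U_0\|_{\bX^2}<\delta$. On this ball of $\bX^2$,
\begin{equation}\label{smooth}
\text{$\Phi$ and $U\mapsto h(q)$ are smooth into $\bF^2$, with bounded derivatives.}
\end{equation}
Indeed, their nonlinear parts are $D(\Fp,q)Z$, $b$ and $h(q)$. Each derivative of these is a sum of products of a smooth function of $Y(U)$ and the known fields, some factors of type $Y$, and at most one factor of type $Z$. Factors of type $Y$ are bounded in $CH^2$, and those of type $Z$ in $L^2H^2$. Lemma \ref{algebra} bounds every such product in $L^2H^2$, and Taylor's formula gives \eqref{smooth}.

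Put $\LL_\ve=\Phi_\ve'(\tU)$. Then $U=\tU+\ve^3W$ solves \eqref{system} exactly when
\begin{equation}\label{remainder}
\LL_\ve W=F_\ve(W):=\LL_\ve W-\ve^{-3}\Phi_\ve(\tU+\ve^3W).
\end{equation}
Here $W=(r,w)=(\Theta^T\QQ_R,\vv_R)$.

\begin{lemma}\label{uniform}
The following hold for small $\ve$.
\begin{enumerate}
\item[(i)] $\LL_\ve$ satisfies the hypotheses of Proposition \ref{linear} for $s\le2$, with $A=\CH/\ve$ and with $\Lambda$ independent of $\ve$.
\item[(ii)] On the ball $\mathcal B_\ve=\{\|W\|_{\bX^2}\le\ve^{-1}\}$, the map $F_\ve$ into $\bF^2$ is bounded by $C$ and has Lipschitz constant at most $C\ve$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use \eqref{B} at $\tU$, and write
\[
\ve^{-1}h'(\tilde q)=\ve^{-1}\CH+\ve^{-1}\big(h'(\tilde q)-h'(0)\big).
\]
Since $\tilde q=O(\ve)$ in $L^\infty W^{2,\infty}$, the last term is bounded in that space. We include it in $B$.

(ii) By \eqref{smooth}, $h(\tilde q)$ is a smooth $\bF^2$-valued function of $\ve$, and it vanishes at $\ve=0$. Hence $\Phi_\ve(\tU)$ is smooth at $\ve=0$. Its first three Taylor coefficients vanish by \eqref{H0}--\eqref{H2}. Therefore $\|F_\ve(0)\|_{\bF^2}\le C$.

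For $W\in\mathcal B_\ve$, the point $\tU+\ve^3W$ lies in the ball of \eqref{smooth}, where $\|\Phi_\ve''\|\le C\ve^{-1}$. In operator norm we obtain
\[
\|F_\ve'(W)\|=\|\Phi_\ve'(\tU)-\Phi_\ve'(\tU+\ve^3W)\|\le C\ve^2\|W\|_{\bX^2}\le C\ve .
\]
Both claims follow.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1. Existence.} Let $W_I=(r_I,w_I)$ be the initial value of $W$. By \eqref{data} and \eqref{rot}, $\|W_I\|_{\bV^2}\le C$ and $\|\CH^{1/2}r_I\|\le C\ve$. Interpolation between $L^2$ and $H^3$ gives
\begin{equation}\label{initial}
\|A^{1/2}r_I\|_{H^s}\le C\ve^{1/2-s/3},\qquad s=1,2.
\end{equation}
For $W\in\mathcal B_\ve$, let $\mathcal TW\in\bX^2$ solve $\LL_\ve\mathcal TW=F_\ve(W)$ with initial value $W_I$. Proposition \ref{linear}, Lemma \ref{uniform} and \eqref{initial} give
\[
\|\mathcal TW\|_{\bX^2}\le C\ve^{-1/6},\qquad\|\mathcal TW-\mathcal T\widehat W\|_{\bX^2}\le C\ve\|W-\widehat W\|_{\bX^2}.
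\]
So for small $\ve$, $\mathcal T$ is a contraction of $\mathcal B_\ve$ into itself. Its fixed point $W$ solves \eqref{remainder}. By Lemma \ref{reform}, it gives a solution of \eqref{Qeq}--\eqref{veq} on $[0,T]$ with the stated regularity.

\emph{Step 2. The bounds.} We already have $\|W\|_{\bX^2}\le C\ve^{-1/6}$. Applying \eqref{est} with $s=1$ to \eqref{remainder}, and using \eqref{initial} again, we get
\[
\|W\|_{\bX^1}+\ve^{-1/2}\|\CH^{1/2}r\|_{CH^1}\le C.
\]
Since $\Theta\in L^\infty W^{3,\infty}$, these two estimates give \eqref{bound2}. They also give \eqref{bound1}, because \eqref{rot} and the definition of $\mathfrak E$ imply
\[
\mathfrak E(\QQ_R,\vv_R)\le C\big(\|W\|_{\bV^1}^2+\ve^{-1}\|\CH^{1/2}r\|^2+\ve^4\|W\|_{\bV^2}^2\big).
\]

\emph{Step 3. Uniqueness.} Fix $\ve$, and let $U,\widehat U\in C([0,T];\bV^2)$ be two solutions with the same data. Since $q$ and $\hat q$ tend to zero at infinity uniformly in $t$, the tensors stay in a compact subset of $\Qph$. The equations give $Z(U),Z(\widehat U)\in CH^1$ and $U,\widehat U\in\bX^0$.

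Let $\LL$ be the operator \eqref{L} with $A=0$, $B=0$ and $D=D(\Fp,q)$. The difference $W=U-\widehat U$ satisfies $\LL W=(-f_1,\bP\nabla\cdot f_2)$, where
\[
(f_1,f_2)=\big(D(\Fp,q)-D(\Fp,\hat q)\big)Z(\widehat U)+(b-\hat b)+\ve^{-1}\big(h(q)-h(\hat q)\big).
\]
Both $Y(U)$ and $Y(\widehat U)$ are bounded functions, so
\[
\|(f_1,f_2)\|\le C_\ve\big(\|q-\hat q\|_{L^6}\|Z(\widehat U)\|_{L^3}+\|Y(W)\|\big)\le C_\ve\|W\|_{\bV^0}.
\]
Estimate \eqref{est} with $s=0$ on $[0,t]$ gives $\|W(t)\|_{\bV^0}^2\le C_\ve\int_0^t\|W\|_{\bV^0}^2\,\ud\tau$. By Gronwall's inequality, $W=0$. \qed

\section{A remark on the uniaxial limit}

The dimension of the orbit was used only to derive \eqref{background}. Suppose instead that $\QQ^*$ is uniaxial and that $\ker\CH$ is the tangent plane of its orbit. Then \eqref{frame} is the Ericksen--Leslie system for $\nn_1$ \cite[Section 5]{LX1}. The proof above applies unchanged, provided the director is given as the first axis of a frame field for which \eqref{background} holds.

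\appendix
\section{Products in Sobolev spaces}

The two elementary facts below were used in Section \ref{sec:limit}. In both, $g$ is smooth near the closure of the range of its arguments, and for Lemma \ref{algebra} also when $u$ is replaced by $\theta u$, $0\le\theta\le1$.

\begin{lemma}\label{product}
Let $m\ge4$, $0\le a\le\infty$ and $u\in\bK^m_a$. Let $\Fp$ be a continuous frame field whose derivatives of weight between $1$ and $m$, of order at most $a$ in time, lie in $CL^2$. If $g(\cdot,0)=0$, then $g(\Fp,u)\in\bK^m_a$.
\end{lemma}

\begin{proof}
Since $H^2\subset L^\infty$, the derivatives in question of weight at most $m-2$ are bounded. In particular $|g(\Fp,u)|\le C|u|$. A derivative of $g(\Fp,u)$ of weight between $1$ and $m$ is a sum of bounded continuous functions times products of derivatives of $(\Fp,u)$. In each product, all factors but one have weight at most $m/2\le m-2$. Estimate these in $L^\infty$ and the remaining one in $L^2$. Continuity in time follows by dominated convergence.
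\end{proof}

\begin{lemma}\label{algebra}
The space $H^2$ is an algebra. If $c\in W^{2,\infty}$ and $u\in H^2$, then multiplication by $g(c,u)$ is bounded on $H^2$, with norm controlled by $g$, $\|c\|_{W^{2,\infty}}$ and $\|u\|_{H^2}$.
\end{lemma}

\begin{proof}
The Leibniz and chain rules, with $H^2\subset L^\infty\cap W^{1,4}$, show that $H^2$ is an algebra and that $g(c,u)-g(c,0)\in H^2$. Finally, $g(c,0)\in W^{2,\infty}$.
\end{proof}

\end{document}
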